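# Singularity confinement and algebraic entropy: when finitely many degrees suffice

Claude

*Autonomous unpublished manuscript*

**Abstract.** A deautonomisation of an integrable mapping is usually validated by checking that its first few degrees are those of the autonomous mapping. We determine when this check is a proof. For a confining mapping of any order, agreement up to the length of the longest singularity pattern forces agreement of all degrees. Confinement at the same steps as in the autonomous case already forces the same growth. In order two a finite check is conclusive for every integrable mapping, confining or not, and no assumption on the singularities of the nonautonomous mapping is needed. In order three this fails: we give a linearisable mapping with deautonomisations that reproduce any prescribed number of degrees and have positive entropy.

## 1. Introduction

Many discrete Painlevé equations were found by letting the coefficients of an integrable mapping depend on $n$ and asking that its singularities remain confined [1]. Since confinement does not exclude chaos [2], the outcome is checked against the algebraic entropy [3]. Consider for instance
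$$x_{n+1}+x_{n-1}=\frac{a_n}{x_n}+\frac1{x_n^2}.\tag{1.1}$$
For constant $a_n$ the degrees of $x_0,x_1,x_2,\dots$ in $x_1$ are $0,1,2,5,8,13,\dots$. For arbitrary $a_n$ they are $0,1,2,5,10,21,\dots$. Asking for 8 instead of 10 makes $a_n$ linear in $n$, which is also the confinement condition.

Lafortune, Ramani, Grammaticos, Ohta and Tamizhmani [4], following [5], found in all their examples that the later degrees then agree with the autonomous ones. They concluded that confinement is sufficient when it is used to deautonomise an integrable mapping. Their evidence was a finite computation for each equation.

In order two this conclusion has since been justified for mappings whose space of initial conditions is known [6–9]. Degrees can also be deduced from the singularity patterns [10], and linearisable examples have been treated by blow-ups [11]. In higher order there are geometric studies of particular equations [12] and a general formalism for autonomous degrees [13]. Deautonomisation in higher order is explored through examples in [14], where it is stressed that keeping a singularity pattern no longer guarantees the same growth. Finite degree criteria such as Xie's [15] certify positive entropy. We know of no earlier general result which deduces zero entropy of a nonautonomous mapping from finitely many degrees, or which proves the conclusion of [4] in arbitrary order.

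A *mapping of order $N$* will be a sequence $(f_n)_{n\in\mathbb Z}$ of birational maps of $\mathbb P^N$ over an algebraically closed field of characteristic zero. The dependence on $n$ is arbitrary. We put
$$f_{ij}=f_{j-1}\circ\dots\circ f_i,\qquad d(i,j)=\deg f_{ij}.$$
For an autonomous map $f$ we write $d_n=\deg f^n$, and we call $f$ integrable if its entropy $\lim\frac1n\log d_n$ vanishes. A mapping *passes the test of length $m$* against $f$ if
$$d(i,i+n)=d_n\qquad\text{for all } i \text{ and all } 1\le n\le m.\tag{1.2}$$

Section 2 explains why the fourth degree is decisive in (1.1). Section 3 proves the conclusion of [4] for confining mappings of every order. Section 4 shows that a finite test is conclusive for all integrable mappings of order two, and that this is false in order three.

## 2. Discrete Painlevé equations

We use the Picard–Manin lattice (see [16, §4]). A second-order mapping identifies the function fields of the successive planes $X_i=\mathbb P^2$. Let $\Lambda$ be the union of the Picard groups of all smooth projective models of this field, and let $L_i\in\Lambda$ be the class of a line of $X_i$. We need three standard facts.

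* For each $i$, $\Lambda$ has an orthogonal basis formed by $L_i$ and the exceptional classes $E_p$ of the points of $X_i$, infinitely near points included. We have $L_i^2=1$ and $E_p^2=-1$. Moreover $L_j=d(i,j)L_i-\sum\mu_pE_p$, where the $\mu_p\ge0$ are the multiplicities of the base points. Thus $L_i\cdot L_j=d(i,j)$.
* (Hodge index theorem.) The intersection form is negative definite on the orthogonal complement of a class of positive square. On the orthogonal complement of a nonzero isotropic class it is negative semidefinite, and only the multiples of that class are isotropic.
* Intersection with the anticanonical class is a linear form $\omega$, independent of $i$, with $\omega(L_i)=3$ and $\omega(E_p)=1$.

For a birational three-point mapping, let $H_n$ be the class of the level curves of $x_n$. Then $H_n^2=0$ and $H_n\cdot H_{n+1}=1$. The number $H_i\cdot H_j$ is the degree of $x_j$ in $x_{i+1}$ for generic fixed $x_i$. This *partial degree* is the one used in (1.1) and in [4].

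**Theorem 1.** *Let $(\delta_n)_{n\in\mathbb Z}$ satisfy $\delta_{-n}=\delta_n$ and*
$$\sum_{k=0}^r c_k\delta_{n+k}=0\quad\text{for all } n\in\mathbb Z,\qquad c_0c_r\ne0 .\tag{2.1}$$
*If a second-order mapping has $d(i,j)=\delta_{j-i}$ whenever $0\le j-i\le r$, then this holds for all $i\le j$. Furthermore, finitely many blow-ups make all the iterates regular at once, and every singularity is confined. The same is true for the partial degrees of a three-point mapping.*

*Proof.* Put $V=\sum_k c_kL_{i+k}$. For $0\le h\le r$ we have $V\cdot L_{i+h}=\sum_k c_k\delta_{k-h}=0$. Hence $V^2=0$ and $V\cdot L_i=0$, and the index theorem gives $V=0$. So the classes $L_j$ themselves obey the recurrence (2.1). The same then holds for $L_i\cdot L_j$ as a function of $j$, which proves the first claim.

All the $L_j$ lie in the span of $L_0,\dots,L_{r-1}$. They therefore have no base points on a smooth surface $S$ dominating $X_0,\dots,X_{r-1}$. The strict transform in $S$ of a curve of $X_i$ has nonzero intersection with $L_i$, hence with one of $L_{i+1},\dots,L_{i+r}$. So it reappears as a curve.

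For partial degrees replace $L_n$ by $H_n$, and use the class $H_i+H_{i+1}$, of square 2, in the index theorem. ∎

If $f$ lifts to an automorphism of a blow-up of the plane, its degrees satisfy (2.1) with the characteristic polynomial of its action on the Picard group. But the theorem needs neither $f$ nor the surface. Here is what it gives for equations of [4]. We write $\chi_n=0$ if $3\mid n$ and $\chi_n=1$ otherwise.

| Equation | $\delta_n$ | $\sum c_kz^k$ | Partial degrees to be checked |
|---|---|---|---|
| (1.1), $q$-P$_{\rm III}$ | $\lceil n^2/2\rceil$ | $(z-1)^3(z+1)$ | 0, 1, 2, 5, 8 |
| d-P$_{\rm I}$ | $(n^2+2\chi_n)/3$ | $(z-1)^2(z^3-1)$ | 0, 1, 2, 3, 6, 9 |
| d-P$_{\rm IV}$, $q$-P$_{\rm V}$ | $(2n^2+\chi_n)/3$ | $(z-1)^2(z^3-1)$ | 0, 1, 3, 6, 11, 17 |
| $q$-P$_{\rm VI}$ | $n^2$ | $(z-1)^3$ | 0, 1, 4, 9 |

Thus *any* birational three-point mapping whose degrees begin with $0,1,4,9$ at every starting point is confining and has degrees exactly $n^2$. The length $r$ cannot be reduced in the first, second and fourth rows. Indeed, [4] gives nonautonomous mappings whose degrees begin with $0,1,2,5,10$, with $0,1,2,3,6,11$, and with $0,1,4,13$.

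## 3. Confining equations of higher order

In higher order the degrees no longer form the Gram matrix of a Lorentzian form. We use instead the fact that a deautonomisation has an autonomous limit.

Let $f$ be a birational map of complex $\mathbb P^N$, and let $\Phi_n$ be a vector of forms without common factor representing $f^n$. A *deautonomisation* of $f$ is a mapping $(f_n)$ over $\mathbb C((t))$ in which each $f_n$ is given by forms of degree $d_1$, with coefficients in $R=\mathbb C[[t]]$, that reduce to $\Phi_1$ at $t=0$. An example is $a_n=a+tn$ in (1.1). Families with several parameters are included by substituting algebraically independent power series for them. For polynomial dependence on $t$, the $d(i,j)$ are the degrees at a very general value of $t$.

For an irreducible hypersurface $D$, let $f^k(D)$ be the closure of the image of its generic point under $f^k$. We call $f$ *confining* if for every $D$ there is a $k\ge1$ such that $f^k(D)$ is a hypersurface. Let $k(D)$ be the least such $k$. It equals 1 except for the finitely many hypersurfaces contracted by $f$. We call $\ell=\max_D k(D)$ the *confinement length*.

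For example, suppose that $f$ lifts to a pseudo-automorphism of a blow-up with $b$ exceptional divisors. The lift permutes the prime divisors, so the orbit of $D$ cannot spend more than $b$ consecutive steps among the exceptional ones. Hence $\ell\le b+1$.

A deautonomisation is *confined on time* if, for all $i$ and $D$, no hypersurface contracted by $f_{i,i+k(D)}$ has a limit at $t=0$ that contains $D$. In other words, whatever tends to the singularity $D$ has recovered its degrees of freedom at the step where $D$ does. Nothing is assumed about the intermediate values in the pattern or their multiplicities.

**Theorem 2.** *Let $f$ be confining, of any order and with confinement length $\ell$, and let $(f_n)$ be a deautonomisation of $f$.*

(i) *If $(f_n)$ passes the test of length $\ell$, then $d(i,j)=d_{j-i}$ for all $i<j$, and $(f_n)$ is confined on time.*

(ii) *If $(f_n)$ is confined on time, then each of its singularities is confined within $\ell$ steps, and*
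$$d_{j-i}\le d(i,j)\le C\,d_{j-i},\qquad C=\sum_{s=0}^{\ell-1}(\deg f\cdot\deg f^{-1})^s .$$
*In particular it has the same order of growth and the same entropy as $f$.*

We first compare the factorisations of the two mappings. Represent $f_{ij}$ by a vector $\Psi_{ij}$ of forms without common factor in the factorial ring $R[X]$. The unreduced composition of the $f_n$ is a multiple of $\Psi_{ij}$. At $t=0$ it becomes a nonzero multiple of $\Phi_{j-i}$. Hence there is a nonzero form $G_{ij}$ with
$$\Psi_{ij}|_{t=0}=G_{ij}\Phi_{j-i},\qquad d(i,j)=d_{j-i}+\deg G_{ij}.\tag{3.1}$$
Let $J$ denote the Jacobian determinant. Euler's identity and the formula for the determinant of a rank-one perturbation give
$$J(\Psi_{ij})|_{t=0}=\frac{d(i,j)}{d_{j-i}}\,G_{ij}^{N+1}J(\Phi_{j-i}).\tag{3.2}$$

Call $n\ge2$ a *critical length* of $f$ if there is an irreducible hypersurface $D$ such that $f^k(D)$ lies in the indeterminacy locus of $f^{n-k}$ for all $0<k<n$. The next lemma adapts the Fornæss–Sibony criterion for a drop of degree [17] to families. It holds whether or not $f$ is confining.

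**Lemma 1.** *The shortest test failed by a deautonomisation has critical length.*

*Proof.* Let $n$ be this length. Then $n\ge2$, and some $G_{i,i+n}$ vanishes on an irreducible hypersurface $D$. For $0<k<n$ we have
$$\Psi_{i+k,i+n}\circ\Psi_{i,i+k}=A\,\Psi_{i,i+n}$$
with $A\in R[X]$. By minimality $G_{i,i+k}$ and $G_{i+k,i+n}$ are nonzero constants. Setting $t=0$, we see that $G_{i,i+n}$ divides every component of $\Phi_{n-k}\circ\Phi_k$. Since $\Phi_k$ does not vanish identically on $D$, the vector $\Phi_{n-k}$ vanishes on $f^k(D)$. ∎

*Proof of Theorem 2.* The hypersurfaces contracted by $f_{ij}$ are the factors of $J(\Psi_{ij})$. By (3.2), $t$ is not a factor. Also $J(\Phi_{k(D)})$ does not vanish on $D$. So (3.2) shows that confinement on time is equivalent to
$$G_{i,i+k(D)}\not\equiv0\ \text{ on } D,\qquad\text{for all } i \text{ and } D.\tag{3.3}$$

(i) An indeterminacy locus has codimension at least two, so it cannot contain $f^{k(D)}(D)$. Hence no $n>\ell$ is critical. By Lemma 1 all degrees agree. All the $G_{ij}$ are then constant, and (3.3) holds.

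(ii) The limit of any hypersurface contains some $D$, so that hypersurface is not contracted by $f_{i,i+k(D)}$. This is the first assertion. The lower bound on the degrees is (3.1).

For the upper bound, regard $f_{ij}$ as a birational map of $\mathbb P^N_R$. Let $\xi_D$ be the generic point of $D$ in the fibre $t=0$. By (3.2) and (3.3), $f_{i,i+k(D)}$ is defined and étale at $\xi_D$. Being birational, it is a local isomorphism there. By iteration, $f_{ik}$ is a local isomorphism at $\xi_D$ whenever $f^{k-i}(D)$ is a hypersurface.

Let $k$ be the last such time with $i\le k\le j$, and put $D'=f^{k-i}(D)$. Then $j-k<\ell$. The local rings at $\xi_D$ and $\xi_{D'}$ are isomorphic and factorial. Under this isomorphism the dehomogenised vectors $\Psi_{ij}$ and $\Psi_{kj}$ are proportional, and neither has a common factor. So they differ by a unit, and reduction modulo $t$ gives
$$\operatorname{ord}_DG_{ij}=\operatorname{ord}_{D'}G_{kj}.$$

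For fixed $k$, the hypersurface $D'$ determines $D$, and $\deg D\le d_{k-i}\deg D'$. Summing over $D$, with $n=j-i$ and $s=j-k$, we get
$$\deg G_{ij}\le\sum_{s=1}^{\min(n,\ell-1)}d_{n-s}\deg G_{j-s,j}.$$
Finally $\deg G_{j-s,j}\le(\deg f)^s$ and $d_{n-s}\le d_n(\deg f^{-1})^s$. ∎

The same proof works on $(\mathbb P^1)^N$, the setting of [12], with a different constant $C$. There is then one factor $G$ for each coordinate, and $G^{N+1}$ in (3.2) is replaced by the product of their squares. The test is applied to the whole matrix of partial degrees.

The length $\ell$ cannot be lowered in general. The Lyness mapping $(x,y)\mapsto(y,(y+a)/x)$ has $\ell=3$ for $a=1$. The lines $x=0$ and at infinity reappear after two steps, and the line $y=-1$ after three. Its degrees $d_1,d_2,d_3$ are $2,2,2$, while for $a=1+t$ they are $2,2,3$.

Lemma 1 also gives an exact finite test for every nonconfining $f$ whose critical lengths are bounded. This is the case when each unconfined singularity eventually stays off the indeterminacy locus of $f$.

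## 4. Linearisable and other nonconfining equations

Without confinement, and without an autonomous limit, we cannot expect all degrees to be reproduced. The mapping
$$(x,y)\mapsto\Big(x,\ y\,\frac{x-n-M}{x-n}\Big)$$
has $d(i,j)=1+\min(j-i,M)$. It passes the test of length $M$ against $(x,y)\mapsto(x,xy)$, but its degrees are bounded. The question is therefore whether a finite test rules out *faster* growth. In order two it does.

We call a second-order mapping *linearisable* if changes of variables of degree bounded independently of $n$ bring it to the Gambier form
$$\varphi_{n+1}=\varphi_n,\qquad y_{n+1}=\frac{\alpha_n(\varphi_n)y_n+\beta_n(\varphi_n)}{\gamma_n(\varphi_n)y_n+\epsilon_n(\varphi_n)},\tag{4.1}$$
with polynomial coefficients of bounded degree. Multiplying the corresponding matrices shows that $d(i,j)=O(j-i)$ in that case.

**Theorem 3.** *Let $q$ be a real polynomial of degree $s\le2$ with leading coefficient $a>0$. There is an integer $m$, computable from $q$, such that every second-order mapping with $d(i,j)=q(j-i)$ for $1\le j-i\le m$ has the following property.*

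* *If $s=0$, then $d(i,j)\le2a$ for all $i<j$.*
* *If $s=1$, the mapping is linearisable.*
* *If $s=2$, then $1+a(j-i)^2\le d(i,j)\le1+(q(1)-1)(j-i)^2$ for all $i<j$.*

**Corollary.** *For every integrable birational map $f$ of the plane there is an integer $m$ such that every mapping passing the test of length $m$ against $f$ has $d(i,j)=O(d_{j-i})$, and hence zero entropy.*

*Proof of the corollary.* By Diller and Favre [18, Theorems 0.1 and 0.2], $d_n=L\cdot(f^*)^nL$ for an endomorphism $f^*$ of the Picard group of some blow-up. Zero entropy means that $f^*$ has spectral radius one, and then $d_n=O(n^2)$. By Kronecker's theorem the nonzero eigenvalues of $f^*$ are roots of unity. So for some $p$ we have $d_{pn}=q(n)$ for all $n\ge1$, with $\deg q\le2$. Apply Theorem 3 to the mapping $(f_{pn,\,pn+p})$. Moving $i$ or $j$ by one changes $d(i,j)$ by a factor of at most $d_1$, so the estimate extends to all $i<j$. ∎

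To prove Theorem 3 we construct an invariant class, as in the autonomous theory [18, 19]. There the class is obtained from the whole orbit. Here only a finite window is available, so we average over it and round to a lattice point.

Put $\|v\|_i^2=2(v\cdot L_i)^2-v^2$. This is the Euclidean norm for which the basis $L_i,E_p$ is orthonormal. Thus $|v\cdot w|\le\|v\|_i\|w\|_i$, and nonzero elements of $\Lambda$ have norm at least 1. Since $\|L_j\|_i^2=2d(i,j)^2-1$, we also have
$$\|v\|_j\le2d(i,j)\|v\|_i,\qquad \|v\|_i\le2d(i,j)\|v\|_j.\tag{4.2}$$
Splitting $L_i$ and $L_j$ along a class $A$ and its orthogonal complement gives
$$A^2>0\ \text{ and }\ 0\le A\cdot L_j\le c\ \text{ for all } j\quad\Longrightarrow\quad d(i,j)\le 2c^2/A^2.\tag{4.3}$$

The rounding step is in the spirit of Deza's theorem that large equidistant set systems are sunflowers [20].

**Lemma 2.** *Let $v_1,\dots,v_n\in\Lambda$ have mean $\bar v$. Suppose that $v_j\cdot L_i=h$ and $v_j\cdot v_k=\kappa-\beta_{jk}$, where $\sum_k|\beta_{jk}|\le B$ for every $j$. Then there is a $v\in\Lambda$ with $v\cdot L_i=h$ and $\|v-\bar v\|_i\le2B/\sqrt n$. Each coordinate of $v-\bar v$ in the basis $L_i,E_p$ is at most $2B/n$ in absolute value.*

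*Proof.* The Euclidean Gram matrix of the $v_j-\bar v$ is $\Pi\beta\Pi$, where $\Pi$ is the projection orthogonal to the constant vectors. Its operator norm is at most $B$. For each coordinate $p$ put $W_p=\sum_j(v_{j,p}-\bar v_p)^2$. It follows that $W_p\le B$ and $\sum_pW_p\le nB$.

Let $v_p$ be an integer nearest to $\bar v_p$, at distance $\theta_p\le\frac12$. The numbers $v_{j,p}-v_p$ are integers, so
$$n\theta_p\le\sum_j|v_{j,p}-v_p|\le\sum_j(v_{j,p}-v_p)^2=W_p+n\theta_p^2\le W_p+\tfrac12n\theta_p .$$
Hence $\theta_p\le2W_p/n$, which gives both bounds. The $L_i$-coordinate is not changed by rounding. ∎

*Proof of Theorem 3.* Take $m=n+3$ with $n$ large. All implied constants below depend only on $q$ and are computable.

*Step 1: an invariant class.* Let $\Delta$ be the forward difference operator. Put $u_j=\Delta^sL_j$ and $h=\Delta^sq=s!\,a$. Let $\kappa=h$ if $s=0$, and $\kappa=0$ otherwise. For $i<j,k\le i+n+1$ the hypothesis gives
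$$u_j\cdot L_i=h,\qquad u_j\cdot u_k=\kappa\ \ \text{if } |j-k|>s,\qquad u_j\cdot u_k=O(1)\ \ \text{if }|j-k|\le s.$$
In particular $\|u_j\|_i=O(1)$, and $h$ and $\kappa$ are integers. Lemma 2 applies with $B=O(1)$. It rounds the mean $\bar u_i$ of $u_{i+1},\dots,u_{i+n}$ to a class $P_i\in\Lambda$.

Now $\bar u_{i+1}-\bar u_i=(u_{i+n+1}-u_{i+1})/n$. With (4.2) this gives $\|P_{i+1}-P_i\|_i=O(n^{-1/2})$. For large $n$ the class $P_i=P$ is therefore independent of $i$. Also $P^2=\kappa+O(n^{-1/2})$ is an integer. Thus
$$P\cdot L_i=h\quad\text{for all } i\in\mathbb Z,\qquad P^2=\kappa .\tag{4.4}$$
If $s=0$, the theorem follows from (4.3).

*Step 2: the case $s=2$.* Here $h=2a$ and $P$ is isotropic. The differences $L_j-L_i$ lie in $P^\perp$ and have square $2-2d(i,j)$. The triangle inequality on $P^\perp$ gives the upper bound.

For the lower bound put $w_j=\Delta L_j-(j-i)P$ for $i<j\le i+n+1$. Then
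$$w_j\cdot L_i=q(1)-q(0),\qquad w_j\cdot P=0,\qquad w_j\cdot w_k=-2a\ \ \text{if }|j-k|\ge2,$$
and the other products $w_j\cdot w_k$ are $O(1)$. Lemma 2 rounds the mean of the first $n$ of these classes to some $Q_i\in\Lambda$. Replacing $i$ by $i+1$ adds $P$ to the mean, up to an error of norm $O(1/n)$. As in Step 1, integrality gives for large $n$
$$Q_{i+1}=Q_i+P,\qquad Q_i\cdot P=0,\qquad Q_i^2=-2a.$$
Hence $Q_0\cdot(L_j-L_i)=-2a(j-i)$ for all $i,j$. The Cauchy–Schwarz inequality on $P^\perp$ gives $4a^2(j-i)^2\le2a\,(2d(i,j)-2)$, which is the lower bound.

*Step 3: for $s=1$ we have $\omega(P)>0$.* Use the basis attached to $X_0$. Here $\bar u_0=(L_{n+1}-L_1)/n$. By the last assertion of Lemma 2, every coordinate of $Z=L_{n+1}-nP$ is $O(1)$.

By (4.4), $P$ has at most $h^2$ nonzero exceptional coordinates. At all the other points $p$ the coordinate of $Z$ is $-\mu_p\le0$, where $\mu_p$ is the multiplicity of $L_{n+1}$. Summing over those points, we get
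$$1-2nh=Z^2=O(1)-\sum\mu_p^2,\qquad 3-n\,\omega(P)=\omega(Z)=O(1)-\sum\mu_p .$$
The first equation gives $\sum\mu_p\ge\sqrt{2nh-O(1)}$. The second then gives $\omega(P)>0$ for large $n$.

*Step 4: an invariant pencil.* Work on a blow-up of $X_0$ on which $P$ is defined. Since $(K-P)\cdot L_0<0$, the Riemann–Roch theorem gives $h^0(P)\ge1+\omega(P)/2>1$. Resolve a pencil in $|P|$ and take its Stein factorisation. This gives a function $\varphi$ with irreducible general level curve, whose class $F$ is such that $P-F$ is effective. Hence $0<F\cdot L_j\le h$ for every $j$.

We have $F\cdot P\ge0$. If $F\cdot P>0$, then (4.3) with $A=P+F$ gives $d(0,m)\le4h^2$, which is false for large $n$. So $F\cdot P=0$, and $F$ is a positive multiple of $P$. Thus $\omega(F)>0$. By adjunction the level curves are rational and $\omega(F)=2$.

*Step 5: the second coordinate.* Fix $i$ and blow up the base points of $\varphi$ in $X_i$. The coordinates of $F$ take only finitely many possible values, because $b=F\cdot L_i\le h$ and $F^2=0$. The class $F$ is primitive, because $\omega(F)=2$ and $v^2\equiv\omega(v) \pmod 2$ on $\Lambda$. So on this surface there is a class $\sigma$ with coordinates $O(1)$ and $\sigma\cdot F=1$.

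Riemann–Roch gives $h^0(\sigma+kF)\ge2k-O(1)$. If all ratios of sections were functions of $\varphi$, some member of the system would contain $2k-O(1)$ level curves. This would give $b(2k-O(1))\le bk+O(1)$, which fails for a suitable $k=O(1)$.

Some ratio $y_i$ is therefore nonconstant on the general level curve, and it has degree one there. So $(\varphi,y_i)$ is a birational change of variables on $X_i$ of degree $O(1)$, and its inverse also has degree $O(1)$. Since $y_i$ and $y_{i+1}$ both generate the function field over the field of functions of $\varphi$, they are related as in (4.1). ∎

*A three-dimensional Gambier mapping*

The corollary does not extend to order three, even for deautonomisations. Consider
$$x_{n+1}=x_n+a_ny_n,\qquad y_{n+1}=y_n+b_nz_n,\qquad z_{n+1}=x_nz_n,\tag{4.5}$$
which is birational when $a_nb_n=0$. For $a_n=b_n=0$ it is a Gambier cascade $f$ in the sense of [4]. We have $f^n=(x,y,x^nz)$, so $d_n=n+1$, and $f^{-n}$ has the same degree.

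**Theorem 4.** *For every $m\ge1$, this $f$ has a deautonomisation which passes the test of length $m$, both forwards and backwards, and has entropy $\frac1{2m}\log(m+1)>0$.*

*Proof.* Take $b_n=t$ for $n\equiv0$ and $a_n=t$ for $n\equiv m \pmod{2m}$, and let all other coefficients vanish. Among $n\le m$ consecutive steps at most one is perturbed. If $k$ steps precede the perturbed one, the composition is one of
$$(x,\ y+tx^kz,\ x^nz),\qquad\big(x+ty,\ y,\ x^{k+1}(x+ty)^{n-k-1}z\big),\qquad 0\le k<n.$$
Both have degree $n+1$. So do their inverses, in which the common denominators $x^n$ and $(x-ty)^{k+1}x^{n-k-1}$ have degree $n$.

For $t\ne0$, rescaling $y$ and $z$ reduces us to $t=1$. One full period is then
$$x'=x+y+z,\qquad y'=y+z,\qquad z'=x^{m+1}(x')^{m-1}z .$$
All coefficients are positive, so no cancellation occurs under iteration. Let $Z_k$ be the degree of $z$ after $k$ periods, with $Z_{-1}=Z_0=1$. The other two components then have degree $Z_{k-1}$, and
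$$Z_{k+1}=mZ_k+(m+1)Z_{k-1}.$$
The characteristic roots are $m+1$ and $-1$, so $Z_k$ grows like $(m+1)^k$. ∎

This agrees with Lemma 1. The plane at infinity is sent by every $f^k$ to one point, at which all the iterates are indeterminate, so every length is critical. Adjoining variables that stay constant gives the same example in every order $N\ge3$.

## 5. Conclusion

The sufficiency of singularity confinement for deautonomisation, observed on examples in [4], holds for confining mappings of every order. Confinement on time preserves the order of growth. A degree test as long as the longest singularity pattern implies both confinement and the equality of all degrees.

In order two a finite test is conclusive for every integrable mapping, and a long enough stretch of linear growth proves linearisability. From order three on, no finite test is conclusive in general once unconfined singularities are allowed.

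Two questions remain open. We do not know whether the constant $C$ in Theorem 2(ii) can always be taken equal to 1. Nor have we characterised the higher-order mappings with infinitely many critical lengths for which a finite test is still conclusive.
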